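\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\title[Hull laws for arbitrary face degrees]{Universal laws for hulls in large planar maps with arbitrary face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the hull at distance $d$ in infinitely large critical Boltzmann planar maps with two marked vertices at distance exactly $k$. The face degrees are arbitrary, and may be odd or unbounded. We give an exact formula for the probability that the hull is infinite. When the face degrees are attracted to a stable law of index $\alpha\in(1,2]$, we compute the limit of this probability as $d/k\to u$, and we prove that the rescaled perimeter and volume of the hull have limit laws depending only on $\alpha$ and $u$. For $\alpha=2$ these are the laws found by Guitter for three particular families of maps. For $\alpha<2$ they are different.
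\end{abstract}
\maketitle

\section{Introduction}

Take a planar map with two vertices $x_0$ and $x_1$ at graph distance $k$. For $d<k$, the ball of radius $d$ around $x_0$ cuts the sphere into several domains. Filling in all of them except the one containing $x_1$ produces the \emph{hull at distance $d$}. When $x_1$ is at infinity, its perimeter and volume were studied by Krikun, Curien and Le Gall, and M\'enard \cite{Kri,CLG,Men}, for triangulations, quadrangulations and the Brownian plane.

Guitter \cite{G1,G2,G3} kept the ratio $u=d/k$ finite. In \cite{G3} he distinguished two regimes, according to whether the hull of an infinite map is finite or not. He found that it is infinite with limiting probability $(7-3u)u^6/4$, and he obtained the law of the perimeter in each regime and its joint law with the volume. His calculations concern quadrangulations, triangulations and Eulerian triangulations, and use a recursion which advances by one unit of distance at a time. The conclusion of \cite{G3} raises the problem of general face degrees, for which no such recursion is available.

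For general degrees, peeling gives access to hulls for distances on the \emph{dual} map \cite{Budd,BC}. For the graph distance, bipartite maps with large faces converge to the stable carpets and gaskets \cite{LGM,CMR}. That convergence controls neither the perimeter nor the conditioning on an exact distance. To our knowledge, the problem of \cite{G3} has remained open even for bounded degrees.

Here we solve it under the sole assumption that the face degrees lie in a domain of attraction of index $\alpha\in(1,2]$. We rely on the mobiles of \cite{BDG04} and on the discovery by Bouttier and Guitter \cite{BG} that their generating functions are the recurrence coefficients of a measure $\mu$. Our main observation is that dividing $\mu$ by a polynomial solves the mobile recursion with arbitrary boundary data. It was suggested to us by the sum rules of Gamboa, Nagel and Rouault \cite{GNR}.

Section~\ref{sec:summary} states the results. Section~\ref{sec:strategy} explains how the generating functions are computed, how the size is sent to infinity and how the distance is fixed. The limit laws are derived in Section~\ref{sec:explicit}. Section~\ref{sec:conclusion} lists what remains open, and Appendix~\ref{app} proves an estimate on orthogonal polynomials.

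\section{Summary of the results}\label{sec:summary}

Each face of degree $m\geq1$ receives a weight $q_m\geq0$, with $q_m>0$ for some $m\geq3$. Set $B_a(s)=[z^s](\sqrt R\,z+S+\sqrt R/z)^a$, where $R=R(t)$ and $S=S(t)$ form the smallest non-negative solution of
\begin{equation}\label{RS}
R=t+\sqrt R\sum_m q_mB_{m-1}(1),\qquad S=\sum_m q_mB_{m-1}(0).
\end{equation}
The weight $t$ per vertex equals $1$ unless it is mentioned. Put $\gamma=S+2\sqrt R$. We assume that the weights are \emph{admissible and critical} \cite{Mie}. This means that $R$ and $S$ are finite and that
\[
\PP(\fm=m,\ Y=a)=q_m\gamma^aB_{m-2-a}(0),\qquad 0\leq a\leq m-2,
\]
is a probability law. Its marginal $\pi_m=\PP(\fm=m)\sim C\sqrt m\,q_m\gamma^m$ plays the role of the size-biased law of the face degrees. For $\alpha\in(1,2]$, the usual domain of attraction condition reads
\begin{equation}\tag{$H_\alpha$}
x\mapsto\EE[\fm;\ \fm\leq x]\ \text{ is regularly varying with index }2-\alpha .
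\end{equation}
Condition $(H_2)$ holds whenever the degrees have finite variance. The case $\alpha<2$ includes the maps of \cite{LGM,CMR}.

As in \cite{G3}, a \emph{$k$-pointed-rooted} map has an origin $x_0$ and a root edge going from a vertex $x_1$ at distance $k$ from $x_0$ to a vertex at distance $k-1$. We draw such a map with $N$ vertices proportionally to its weight, and write $\PP_k$, $\EE_k$ for the local limit $N\to\infty$. For $1\leq d<k$, the vertices at distance at most $d$ from $x_0$ and the edges between them form a submap. Let $O$ be the open face of this submap which contains $x_1$. The \emph{hull} is the complement of $O$. Its \emph{volume} $\cV(d)$ is its number of vertices, and its \emph{perimeter} $\cL(d)$ is the degree of $O$. This prescription differs from the one in \cite{G3}, and makes sense for all face degrees.

\subsection{The out- and in-regimes}

We speak of the \emph{out-regime} if $\cV(d)$ is finite and of the \emph{in-regime} otherwise. Let $p_i$ be the orthonormal polynomials of the probability measure
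\begin{equation}\label{mu}
d\mu(x)=\frac1{2\pi}\sqrt{4R-(x-S)^2}\,\Big(1-\EE\big[(x/\gamma)^Y\big]\Big)\,dx,\qquad |x-S|\leq2\sqrt R .
\end{equation}
Write $xp_i=\sqrt{R_{i+1}}\,p_{i+1}+S_ip_i+\sqrt{R_i}\,p_{i-1}$, and define
\[
\varphi_{2i}=R_i(p_i^2-p_{i-1}^2),\qquad
\varphi_{2i+1}=p_i\big(\sqrt{R_{i+1}}\,p_{i+1}-\sqrt{R_i}\,p_{i-1}\big),
\]
\[
\Lambda(f)=\int_0^\pi\frac{f(\gamma)-f(S+2\sqrt R\cos\theta)}{1-\cos\theta}\,d\theta,\qquad
H_n=\Lambda(\varphi_n),\qquad H_{n,D}=\sum_{j\leq D}\Lambda(p_j)\int\varphi_np_j\,d\mu .
\]
In the bipartite case, $\Lambda$ is applied to the even part of $f$.

\begin{theorem}\label{T1}
For all admissible critical weights and all $1\leq d<k$,
\[
\PP_k(\rin)=\frac{H_{2k,2d+1}-H_{2k-2,2d-1}}{H_{2k}-H_{2k-2}} .
\]
\end{theorem}

\begin{theorem}\label{T2}
Assume $(H_\alpha)$ with $\alpha\in(1,2]$, and let $k\to\infty$ with $d/k\to u\in(0,1)$. Then $\PP_k(\rin)$ tends to
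\[
p^{\rin}_\alpha(u)=I(u)+\frac{1-u}{2\alpha}\,I'(u),\qquad
I(u)=\frac{\int_0^u s^{2\alpha+2}(1-s^2)^{\alpha-2}\,ds}{\int_0^1 s^{2\alpha+2}(1-s^2)^{\alpha-2}\,ds}.
\]
\end{theorem}

For $\alpha=2$ we have $I(u)=u^7$, which gives Guitter's $(7-3u)u^6/4$. In general $p^{\rin}_\alpha(u)$ is of order $u^{2\alpha+2}$ near $0$, so his formula fails for every $\alpha<2$. For instance,
\[
1-p^{\rin}_{3/2}(u)=\frac{\sqrt{1-u^2}}8\Big(8+4u^2+3u^4-\frac{5u^5}{1+u}\Big).
\]

\subsection{Laws for the rescaled perimeter and volume}

\begin{theorem}\label{T3}
Assume $(H_\alpha)$ with $\alpha\in(1,2]$. There are a constant $c>0$ and a sequence $b_d$, regularly varying with index $2\alpha$, with the following property. As $k\to\infty$ with $d/k\to u\in(0,1)$, the pair
\[
\Big(\frac{\cL(d)}{c\,d^2},\ \frac{\cV(d)}{b_d}\Big)\in[0,\infty)\times[0,\infty]
\]
converges in law under $\PP_k$. The limit depends only on $\alpha$ and $u$, and its second coordinate is infinite with probability $p_\alpha^{\rin}(u)$.

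For $\alpha=2$, put $\rho=(1-u)/u$ and $\beta=\sigma^{1/4}$. Then, for $\sigma,\tau\geq0$,
\begin{align}
\EE_k\big[e^{-\tau\cL(d)/d^2-\sigma\cV(d)/b_d};\rout\big]&\to
\frac{u^3\rho^6}{y^6}\,\frac{\beta^3\cosh\beta}{\sinh^3\beta}\Big((1+y)^3-\frac{4+7y}{4(1+y)^4}\Big),\label{out2}\\
\EE_k\big[e^{-\tau\cL(d)/d^2};\rin\big]&\to u^3\Big(\frac1{(1+y_0)^3}+\frac{3\rho^2}{4y_0(1+y_0)^4}\Big),\label{in2}
\end{align}
where $y=\rho\,\big(c\tau+\beta^2(\coth^2\beta-\frac23)\big)^{1/2}$ and $y_0=\rho\,(c\tau+1)^{1/2}$.
\end{theorem}

Formulas \eqref{out2} and \eqref{in2} are those of \cite{G3}, where they are written in the variables $y^2-1$ and $y_0^2-1$. The limit for general $\alpha$ is given by \eqref{general} below.

We have $c=1$ for all bipartite weights, and $c=\gamma/(2\sqrt R)$ when $\alpha<2$. When the variance is finite,
\begin{equation}\label{fval}
b_d\sim f d^4/16,\qquad f=48\,\gamma\big/\big(R^{3/2}\,\EE[Y]\big).
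\end{equation}
This gives $f=36$ for quadrangulations and $f=96$ for triangulations. The values in \cite{G3} are $36$ and $192$, since faces are counted there instead of vertices.

\section{Derivation of the results: the strategy}\label{sec:strategy}

\subsection{Generating functions}

Consider paths with up, level and down steps. The \emph{step of index $n$} goes from height $n^+=\lfloor n/2\rfloor$ to height $n^-=\lfloor(n-1)/2\rfloor$. It is a down step for $n$ even and a level step for $n$ odd. Let $Z_n(a;y)$ be the sum over paths of length $a$ from $n^+$ to $n^-$, with weight $y_j$ per step of index $j$ and weight $1$ per up step.

We use trees whose nodes carry indices. A node of even index may be a leaf of weight $t$, called a \emph{vertex}. Any other node, of index $n$ say, is a \emph{face}. It has a degree $m$, a weight $q_m$, and a path of length $m-1$ from $n^+$ to $n^-$ whose down and level steps are its children. The generating functions $X_n(t)$ of trees with root index $n$ and positive indices satisfy
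\begin{equation}\label{rec}
X_n=t\,\mathbf 1_{n\text{ even}}+\sum_m q_mZ_n(m-1;X)\quad(n\geq1),\qquad X_n=0\quad(n\leq0).
\end{equation}
Along each parity, $X_n$ increases to $X_n^\infty$, which is $R$ for $n$ even and $S$ for $n$ odd. In the bipartite case only even indices are considered. We use two known facts.

\smallskip
(i) These trees are a recursive description of mobiles \cite{BDG04}, \cite[Sect.~2]{BG}. The mobile of a pointed map is a tree spanning its faces and its vertices other than $x_0$. For each edge between distances $i$ and $i-1$, it links the endpoint at distance $i$ to the face on the right. For each edge between two vertices at distance $i$, it links the two adjacent faces across that edge. These links have indices $2i$ and $2i+1$ respectively. For $k\geq2$, the $k$-pointed-rooted maps correspond to the trees with root index $2k$ and minimal index $1$ or $2$.

(ii) Let $F_n(t)$ count rooted maps with a boundary of length $n$, the root vertex having no weight. By \cite{BG}, the $F_n(t)$ are the moments of a measure $\mu_t$ with recurrence coefficients $R_i=X_{2i}(t)$ and $S_i=X_{2i+1}(t)$, and $\mu_1$ is \eqref{mu}. The formula for pointed disks and Tutte's equation (see also \cite{Budd}) read
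\begin{gather}
\partial_t(tF_n)=B_n(0)=\frac1\pi\int_0^\pi(S+2\sqrt R\cos\theta)^n\,d\theta,\label{pointed}\\
\int\Big(x-\sum_mq_mx^{m-1}\Big)g(x)\,d\mu_t(x)=t\iint\frac{g(x)-g(y)}{x-y}\,d\mu_t(x)\,d\mu_t(y).\label{tutte}
\end{gather}

An \emph{exit at level $D$} is a node of index at most $D$ whose strict ancestors all have indices larger than $D$. Cutting off what hangs from the exits leaves the \emph{outer tree}. Put $\ell_n=2$ for $n$ even and $\ell_n=1$ for $n$ odd.

\begin{lemma}\label{Lexit}
In a finite map, with $D=2d+1$, the vertices of the outer tree are those lying in $O$, and $\cL(d)$ is the sum of $\ell_n$ over the exits.
\end{lemma}

\begin{proof}
The face $O$ is an open disk. If it contains $v$ vertices, $e$ edges and $f$ faces of the map, then $v-e+f=1$. The mobile links associated with these $e$ edges form a forest on these $v+f$ objects, and this forest is therefore connected. The links which leave it end on the boundary of $O$. They are the exits, and there is one for each down step and each level step of the contour of $O$. This contour has as many up steps as down steps.
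\end{proof}

Let $\Phi_n(y_1,\dots,y_D)$ count outer trees with weight $y_j$ per exit of index $j$. It is the unique formal series in the $q_m$ which solves \eqref{rec} for $n>D$ with boundary data $y$. For a measure $\nu$, let $X_n[\nu]$ denote its recurrence coefficients, ordered as in (ii). If $P_i$ are its monic orthogonal polynomials, the three-term recurrence gives
\begin{equation}\label{paths}
Z_n(a;X[\nu])=\|P_{n^-}\|^{-2}\int x^aP_{n^+}P_{n^-}\,d\nu .
\end{equation}

\begin{lemma}\label{Lexact}
Let $T=1+\sum_{j\leq D}\epsilon_jx^j$ and $\nu=\mu_t/T$. For $n>D$, as formal series in the $q_m$ and $\epsilon_j$,
\[
\Phi_n\big(X_1[\nu],\dots,X_D[\nu]\big)=X_n[\nu].
\]
\end{lemma}

\begin{proof}
Apply \eqref{tutte} to $g=P_{n^+}P_{n^-}/T$. By \eqref{paths}, the sequence $X[\nu]$ satisfies \eqref{rec} at $n$ provided that
\[
\iint\frac{(P_{n^+}P_{n^-})(x)\,T(y)-(P_{n^+}P_{n^-})(y)\,T(x)}{x-y}\,d\nu(x)\,d\nu(y)=\|P_{n^-}\|^2\,\mathbf 1_{n\text{ even}} .
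\]
We check this for $n>\deg T$. Write $[f,g]=(f(x)g(y)-f(y)g(x))/(x-y)$. This has degree less than $i$ in each variable when $f$ and $g$ have degree at most $i$.

For $n=2i+1$, write $T=P_iA+A'$ with $\deg A\leq i$ and $\deg A'<i$. The integrand is
\[
P_i(x)P_i(y)[P_i,A]+P_i(x)[P_i,A']+P_i(y)A'(x)[P_i,1],
\]
and each term integrates to zero by orthogonality.

For $n=2i$, the polynomials $P_i$ and $P_{i-1}$ are coprime, so $T=P_iA+P_{i-1}A'$ with $A,A'$ of degree less than $i$. The integrand is
\[
P_i(x)P_i(y)[P_{i-1},A]+P_{i-1}(x)P_{i-1}(y)[P_i,A'].
\]
The first term gives zero. The second gives $a\|P_{i-1}\|^4$, where $a=[x^{i-1}]A'$. Finally $a\|P_{i-1}\|^2=\int T\,d\nu=1$.
\end{proof}

Under a variation $\delta\mu$, orthogonality gives
\begin{equation}\label{var}
\delta P_i=-\sum_{j<i}p_j\int P_ip_j\,d\delta\mu,\qquad \delta\|P_i\|^2=\int P_i^2\,d\delta\mu .
\end{equation}
Since $R_i=\|P_i\|^2/\|P_{i-1}\|^2$ and $[x^{i-1}]P_i=-\sum_{j<i}S_j$, it follows that $\delta X_n=\int\varphi_n\,d\delta\mu$. To first order in $\epsilon$, Lemma~\ref{Lexact} therefore says that
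\begin{equation}\label{lin}
\int\varphi_nf\,d\mu=\sum_{j\leq D}\partial_j\Phi_n(X)\int\varphi_jf\,d\mu\qquad(\deg f\leq D<n).
\end{equation}
This also holds numerically at our weights. Indeed, for $f=x^a$ the integrals are polynomials in the $X_j$, and the positive series $\partial_j\Phi_n(X)$ is bounded by a constant times a hitting probability of the random walk \eqref{kernel} below.

Put $K_{n,j}=\int\varphi_np_j\,d\mu$. Then $\varphi_n=\sum_{j=1}^nK_{n,j}p_j$ and $K_{n,n}>0$. Take $f=p_D$ in \eqref{lin}, and then $f=\sum_{j\leq D}\Lambda(p_j)p_j$. We obtain
\begin{equation}\label{key}
K_{n,D}\geq0,\qquad H_{n,D}=\sum_{j\leq D}\partial_j\Phi_n(X)\,H_j .
\end{equation}

\subsection{Sending $N\to\infty$: proof of Theorem~\ref{T1}}

Stephenson \cite[Theorem 6.1]{Ste} proved that critical rooted maps with $N$ vertices converge locally, along the possible values of $N$. The limit is one-ended, with finite vertex and face degrees (see also \cite{Budd}). We also use the ratio limit theorem for forests behind this result \cite[Sect.~4]{Ste}, in the weak form $[t^{N+j}]R^aS^b=O([t^N]R)$ for fixed $a,b,j$. By \eqref{pointed}, it gives $[t^{N+j}]F_n=O([t^N]F_2)$.

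In a rooted map, the root edge and two admissible origins lie on a subtree with $j\leq2k$ edges. Slitting along this subtree gives a map with a boundary of length $2j$ and $N+j-1$ vertices, and each such map arises a bounded number of times. Hence the number of admissible origins has a bounded second moment. So $\PP_k$ exists, and is Stephenson's limit biased by this number. The bias has positive mean, since every pointed map of radius at least $k$ admits a root of the required kind.

To compute in this limit, put $\gamma_\pm(t)=S\pm2\sqrt R$. Differentiating \eqref{RS}, for instance with \eqref{kernel}, gives
\begin{equation}\label{edges}
\gamma_\pm'(t)=\pm R^{-1/2}\Big(1-\sum_mq_m\sum_{a+b=m-2}\gamma_\pm^aB_b(0)\Big)^{-1}.
\end{equation}
As $t\uparrow1$, $\gamma_+'$ diverges. In the non-bipartite case $\gamma_-'$ stays bounded, and in the bipartite case $\gamma_-=-\gamma_+$. By \eqref{pointed} and an integration by parts, $F_n'$ is bounded and $F_n''/\gamma_+'\to C\Lambda(x^n)$. Therefore $X_n'$ is bounded and $X_n''/\gamma_+'\to CH_n$. In particular $H_n\geq H_{n-2}$ and $H_n>0$.

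Consider a finite initial portion of a tree with root index $n=2k$, with weight $w$ and unexplored nodes of indices $n_1,\dots,n_r$. Its occurrence is a local event. Its weight at size $N$, divided by $[t^{N-1}]F_2$, thus converges. By Abel's theorem the limit can be read off second derivatives as $t\uparrow1$. Up to a global constant, it equals
\begin{equation}\label{Q}
w\sum_aH_{n_a}\prod_{b\neq a}X_{n_b}.
\end{equation}
Let $M_{nn'}[y]=\partial_{y_{n'}}\sum_mq_mZ_n(m-1;y)$ and $M=M[X]$. No mass is lost when one more node is explored, so $H=MH$. Hence \eqref{Q} defines, for every $n\geq1$, a measure $Q_n$ of mass $H_n$. It has the form found for quadrangulations by Chassaing and Durhuus \cite{CD}. There is one infinite line of descent, the \emph{spine}, whose indices form a Markov chain with kernel $M_{nn'}H_{n'}/H_n$. The siblings of the spine carry independent finite trees.

Let $Q_n^\circ$ be $Q_n$ minus the image of $Q_{n-2}$ under the shift of all indices by $2$. It is a positive measure by \eqref{Q}, and the law of the tree under $\PP_k$ is proportional to $Q_{2k}^\circ$. By Lemma~\ref{Lexit} and one-endedness, the in-regime occurs exactly when the outer tree is finite, that is, when the spine visits an index at most $D=2d+1$. By \eqref{Q} and \eqref{key}, this event has $Q_n$-mass $H_{n,D}$. This proves Theorem~\ref{T1}. \qed

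\subsection{Fixing the distance}

From now on we assume $(H_\alpha)$, and use standard facts on regular variation \cite{BGT}. The differences in Theorem~\ref{T1} are smaller than their terms by a factor of order $1/k$. We shall control them by a mean value inequality.

Let $\xi$ be the random walk with steps $1,0,-1$ of probabilities $\sqrt R/\gamma$, $S/\gamma$, $\sqrt R/\gamma$. Put $e_n=\sqrt R$ for $n$ even and $e_n=1$ for $n$ odd. The series $\sum_aB_a(s)z^a$ is geometric in $|s|$, so $\sum_{a+b=j}B_a(s)B_b(s')$ depends only on $j$ and $|s|+|s'|$. Cutting a path at a marked step therefore gives
\begin{equation}\label{kernel}
M_{nn'}[X^\infty]\,\frac{e_{n'}}{e_n}=\sum_mq_m\sum_{a+b=m-2}B_a(n'-n)B_b(0)=\PP(\xi_Y=n'-n).
\end{equation}

Put $\psi(x)=\EE\min(1,\fm/x)$. This function is regularly varying with index $1-\alpha$, and is comparable to $\EE\min(1,Y/x)$. By Wald's identity, a sum of independent copies of $Y$ needs on average at most $C/\psi(x)$ terms to exceed $x$. Consequently,
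\begin{equation}\label{time}
\text{the walk \eqref{kernel} leaves an interval of length $Ad$ in mean time at most }C_A/\psi(d^2).
\end{equation}
We also use the \emph{bridge estimate}: given $\xi_a$, the maximal distance between $(\xi_j)_{j\leq a}$ and its linear interpolation has sixth moment at most $Ca^3$. This is the maximal inequality for sampling without replacement.

We call $n/2d$ the \emph{position} of the index $n$.

\begin{lemma}\label{Lmean}
Let $\Omega$ be an open interval. For each $d$, let $y_n,f_n\geq0$ satisfy, at all positions in $\Omega$,
\[
y_n\geq(1-C/d^2)X_n^\infty,\qquad f_n\geq\sum_{n'/2d\in\Omega}M_{nn'}[y]f_{n'}.
\]
Suppose that, on every compact subinterval, the lower limit of the average of $f_n/e_n$ is at least the average of a continuous function $g\geq 0$. Then $\liminf f_n/e_n\geq g(x)$ whenever $n/2d\to x\in\Omega$.
\end{lemma}

\begin{proof}
Let $\Omega'\subset\Omega$ be a compact interval around $x$. For endpoints in $\Omega'$, the bridge estimate shows that the paths of length $a$ which stay in $\Omega$ have $y$-weight at least $(1-Ca/d^2)_+$ times the $X^\infty$-weight of all paths. As in \eqref{kernel}, we get, for positions in $\Omega'$,
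\[
M_{nn'}[y]\,e_{n'}/e_n\geq\EE\big[(1-C\fm/d^2)_+;\ \xi_Y=n'-n\big].
\]
Iterate the inequality for $f$ with independent pairs $(\fm_i,Y_i)$, until the sum $T$ of the $Y_i$ first exceeds $\epsilon d^2$. With $\Sigma\geq T$ the sum of the $\fm_i$, this gives
\[
f_n/e_n\geq\EE\big[(1-C\Sigma/d^2)_+\,(f/e)_{n+\xi_T};\ (n+\xi_j)/2d\in\Omega'\text{ for all }j\leq T\big].
\]
By Wald's identity, $\PP(\Sigma>\sqrt\epsilon\,d^2)\leq C\psi(\sqrt\epsilon\,d^2)/\psi(\epsilon d^2)$, which tends to $C\epsilon^{(\alpha-1)/2}$.

On the complementary event, condition on the pairs and on an endpoint with $|\xi_T|\leq\epsilon^{1/8}d$. The walk then stays in $\Omega'$ with probability $1-O(\sqrt\epsilon)$. By the local limit theorem, the law of $\xi_T/d$ on this range is uniformly equivalent to a discretized Gaussian density, with variance between constant multiples of $\epsilon$ and $\sqrt\epsilon$. The hypothesis on averages now gives $\liminf f_n/e_n\geq g(x)-o_\epsilon(1)$.
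\end{proof}

\section{Derivation of the results: explicit calculations}\label{sec:explicit}

\subsection{The two-point function at large distance}

For a given $t$, put $x=S+2\sqrt R\cos\theta$ and $U_i(\theta)=R^{-i/2}P_i(x)$, and write $U_i=U_i(0)$. Then
\begin{equation}\label{U}
U_{i+1}(\theta)-2\cos\theta\,U_i(\theta)+U_{i-1}(\theta)=s_iU_i(\theta)+r_iU_{i-1}(\theta),
\end{equation}
where $r_i=1-R_i/R$ and $s_i=(S-S_i)/\sqrt R$ are non-negative and non-increasing. Put $v_i=r_i+s_i$ and $\varrho_i=\prod_{j=1}^i(1-r_j)$, so that $p_i=U_i(\theta)/\sqrt{\varrho_i}$.

With $w_i=U_i(\theta)-e^{-\mathrm i\theta}U_{i-1}(\theta)$, the left side of \eqref{U} is $w_{i+1}-e^{\mathrm i\theta}w_i$. By induction,
\begin{equation}\label{dom}
|U_i(\theta)|\leq U_i,\qquad |w_i|\leq U_i-U_{i-1}.
\end{equation}
Finally let $\omega(\epsilon)$ be the length of the set $\{t\leq1:\gamma(1)-\gamma(t)\leq\epsilon\sqrt{R(1)}\}$. The next lemma is proved in Appendix~\ref{app}.

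\begin{lemma}\label{Lpot}
The function $\omega$ is regularly varying at $0$ with index $\alpha$. If $t=t_d$ satisfies $d^2(\gamma(1)-\gamma(t))/\sqrt R\to\eta\geq0$, then $d^2v_{\lfloor dx\rfloor}\to V_\eta(x)$ at the continuity points of a function $V_\eta$ which depends only on $\alpha$ and $\eta$. For $\eta=0$ we have $V_0(x)=\alpha(\alpha-1)/x^2$ and $U_{\lfloor dx\rfloor}/U_d\to x^\alpha$. For $\alpha=2$ we have $V_\eta(x)=2\beta^2/\sinh^2(\beta x)$, with $\beta^2=3\eta/2$.
\end{lemma}

The value of $V_0$ is the discrete counterpart of an exact computation of \cite{CMR} for the stable carpets and gaskets. We now set
\[
b_d=1/\omega\big(2/(3d^2)\big),\qquad t=e^{-\sigma/b_d},\qquad \eta=\tfrac23\sigma^{1/\alpha},\qquad W_\sigma=\tfrac12(V_\eta+\eta).
\]
In the bipartite case put $z_n=2$. Otherwise put $z_n=1$ for $n$ even and $z_n=\sqrt R/S$ for $n$ odd. In both cases $z_nX_n^\infty/e_n$ does not depend on $n$. Let $\Delta_n(t)=X_n(t)-X_{n-2}(t)$.

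\begin{lemma}\label{Ltwo}
The function $W_\sigma$ is smooth. If $n/2d\to x>0$, then $d^2\big(1-X_n(t)/X_n^\infty(1)\big)/z_n\to W_\sigma(x)$, and
\[
\liminf\frac{d^3\Delta_n(t)}{z_nX_n^\infty}\geq-W_\sigma'(x),\qquad
\liminf\frac{d^3(\Delta_n(1)-\Delta_n(t))}{z_nX_n^\infty}\geq W_\sigma'(x)-W_0'(x).
\]
\end{lemma}

\begin{proof}
We have $\sqrt R\,v_i=\sum_{n>2i+1}\Delta_n/e_n$ and $0\leq\Delta_n(t)\leq\Delta_n(1)$. So the increments of $V_\eta$ are dominated by those of $V_0$, and $V_\eta$ is continuous and vanishes at infinity. Next, $2W_\sigma(1)$ is the limit of
\[
d^2\big[(R-R_d(t))/R+(S-S_d(t))/\sqrt R\,\big],
\]
with $R$ and $S$ taken at $t=1$. These are Bernstein functions of $\sigma$, so the limit is analytic for $\sigma>0$. Regular variation of $b_d$ gives $W_\sigma(x)=x^{-2}W_{\sigma x^{2\alpha}}(1)$, which proves smoothness.

The series $\Delta_n$ counts trees which reach an index at most $2$. Keep only those in which exactly one subtree of the root does so. This shows that $\Delta(t)$ and $\Delta(1)-\Delta(t)$ satisfy the inequality of Lemma~\ref{Lmean}, with $y_n=X_{n-2}(t)$. Their averages are given by Lemma~\ref{Lpot}, and the two lower bounds follow.

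Summing the first bound gives a lower bound on $X_n^\infty(t)-X_n(t)$ for each parity. These bounds add up to the exact asymptotics of $v_i$, so each is sharp. Finally, $d^2(1-X_n^\infty(t)/X_n^\infty(1))\to z_n\eta/2$ by \eqref{edges}.
\end{proof}

\subsection{The probability of each regime}

\begin{lemma}\label{LH}
There is a sequence $h_i=Cp_i(\gamma)^2$, regularly varying with index $2\alpha$, such that
\[
H_n\sim e_nh_{\lfloor n/2\rfloor},\qquad H_{n,D}/H_n\to I(u)\ \text{ if }D/n\to u,\qquad H_{2k}-H_{2k-2}\sim2\alpha H_{2k}/k .
\]
\end{lemma}

\begin{proof}
Here $t=1$. By Lemma~\ref{Lpot}, $\varrho_i$ has a positive limit, and convexity gives $U_i-U_{i-1}\sim\alpha U_i/i$. By \eqref{U} and \eqref{dom}, the functions $x\mapsto U_{\lfloor ix\rfloor}(\vartheta/i)/U_i$ and their discrete derivatives are relatively compact on $(0,\infty)$. Any limit solves $f''=(V_0-\vartheta^2)f$. Bernstein's inequality gives $|1-U_j(\theta)/U_j|\leq j^2\theta^2/2$, so $f(x)\sim x^\alpha$ at $0$. Hence $f(x)=x^\alpha\cJ(x\vartheta)$, where $\cJ(\vartheta)={}_0F_1(;\alpha+\frac12;-\vartheta^2/4)$ is a normalized Bessel function.

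Let $i=\lfloor n/2\rfloor$. It follows that $\varphi_n(\gamma)\sim2\alpha\sqrt R\,e_np_i(\gamma)^2/i$ and that, at $\theta=\vartheta/i$,
\[
\frac{\varphi_n}{\varphi_n(\gamma)}\to\cJ^2+\frac{\vartheta}{2\alpha}(\cJ^2)'
=\sum_{r\geq0}\frac{(-\vartheta^2)^r}{r!\,(\alpha+\frac12)_r}\,\frac{(\alpha+1)_r}{(2\alpha)_r}.
\]
We used the classical identity $\cJ^2={}_1F_2(\alpha;\alpha+\frac12,2\alpha;-\vartheta^2)$.

By \eqref{key}, the numbers $K_{n,j}p_j(\gamma)/\varphi_n(\gamma)$ define a probability law for $s=j/n\in[0,1]$. Under any limit of these laws, $\EE\cJ(2s\vartheta)$ equals the last series. Thus $\EE s^{2r}=(\alpha+1)_r/(2\alpha)_r$, and $s^2$ has the law $\mathrm{Beta}(\alpha+1,\alpha-1)$.

Let $f_i$ be uniformly bounded even trigonometric polynomials of degree $O(i)$, with $f_i(\vartheta/i)\to f(\vartheta)$. Bernstein's inequality and dominated convergence give
\begin{equation}\label{Lam}
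\Lambda(f_i)/i\to2\int_0^\infty(f(0)-f(\vartheta))\,\vartheta^{-2}\,d\vartheta .
\end{equation}
In particular $\Lambda(p_j)\sim Cj\,p_j(\gamma)$ with $C>0$. So the terms of $H_n=\sum_jK_{n,j}\Lambda(p_j)$ follow the previous law biased by $s$, whose distribution function is $I$. This proves the first two claims.

For the third, we have $r_i-r_{i+1}\leq v_i-v_{i+1}=o(i^{-2})$ and
\[
H_{2i+2}-H_{2i}=R_i\,\Lambda(p_{i+1}^2-2p_i^2+p_{i-1}^2)+O(h_i/i^2).
\]
The second difference of $U_i(\theta)^2$ is the sum of two squared first differences and of $2U_i(\theta)$ times the second difference of $U_i(\theta)$. For $\theta\leq\pi/2$, \eqref{dom} bounds both $|U_i(\theta)-U_{i-1}(\theta)|$ and $\sin\theta\,|U_i(\theta)|$ by $CU_i/i$. By \eqref{U}, the second difference of $U_i(\theta)^2$ is then $O(U_i^2/i^2)$. For $\theta\geq\pi/2$, argue in the same way with $(-1)^iU_i(\theta)$. The differences of $1/\varrho_i$ contribute $o(U_i^2/i^2)$.

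Therefore \eqref{Lam} applies to $i^2(p_{i+1}^2-2p_i^2+p_{i-1}^2)/h_i$, and $i(H_{2i+2}-H_{2i})/h_i$ converges. Summation identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $f^{\rin}(n,D)=H_{n,D}-H_{n-2,D-2}$ and $f^{\rout}(n,D)=H_n-H_{n-2}-f^{\rin}(n,D)$. These are the $Q_n^\circ$-masses of the two regimes. So they are non-negative, $f^{\rin}$ increases with $D$, and $f^{\rout}$ decreases with $D$. Both $H_n$ and $H_{n,D}$ are $M$-harmonic for $n>D$, and $M_{n-2,n'-2}\leq M_{nn'}$. Hence both functions satisfy $f\geq Mf$ for $n>D$.

Take $D=2d+1$ and a short range $n_1\leq n\leq n_2$ of positions larger than $1$. Then
\[
f^{\rin}(n,D)\geq f^{\rin}(n,D+n-n_2),\qquad f^{\rout}(n,D)\geq f^{\rout}(n,D+n-n_1).
\]
The right sides telescope when summed over either parity, and Lemma~\ref{LH} evaluates the sums. Cutting any interval into short ranges, we see that Lemma~\ref{Lmean} applies to $df^{\rin}/h_d$ and $df^{\rout}/h_d$, with
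\[
g^{\rin}(x)=(\partial_x+\partial_y)\big[x^{2\alpha}I(y/x)\big]_{y=1}=2\alpha x^{2\alpha-1}p^{\rin}_\alpha(1/x),\qquad g^{\rout}(x)=2\alpha x^{2\alpha-1}-g^{\rin}(x).
\]
At $n=2k$ and $x=1/u$, the two lower bounds add up to the exact asymptotics of $H_{2k}-H_{2k-2}$. Both are therefore sharp.
\end{proof}

Adding the two lower bounds also gives, for both parities,
\begin{equation}\label{DH}
\liminf_{n\to\infty}\ \tfrac n2\,(1-H_{n-2}/H_n)\geq2\alpha .
\end{equation}

\subsection{Joint law for the perimeter and volume}

We now prove Theorem~\ref{T3}, with $D=2d+1$. First, the hull can be read off the limiting tree. Indeed, the spine visits arbitrarily large even indices $n$. As $N\to\infty$, the subtree of such a node has all its indices above $D+1$ with probability tending to $H_{n-D-1}/H_n$, which is close to $1$. So no exit escapes to infinity. Lemma~\ref{Lexit} remains valid, and $\PP_k$ is $Q_{2k}$ conditioned on reaching an index at most $2$.

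Let $\cZ$ be the measure which gives mass $z_j/d^2$ to the position of each exit, $j$ being its index. In the in-regime, let $x_*$ be the position of the exit on the spine. Steps 1--3 give the limit of these variables under $Q_n$. Steps 4 and 5 impose the conditioning.

\medskip
\emph{Step 1: the free spine.} Dropping the positivity of indices and normalizing by $X_n^\infty$ gives an almost surely finite Galton--Watson tree, the \emph{free tree}. The \emph{free spine} is the line of descent in which a node of index $n$ picks a face and a child of index $n'$ with the free probability of the face times $z_{n'}/z_n$. By \eqref{kernel}, its face degrees are independent copies of $\fm$ and its indices perform the walk \eqref{kernel}. Let $A^{\rm l}$ and $A^{\rm r}$ give mass $z_j/d^2$ to the position of each left and each right sibling of the spine. We run the spine for times of order $1/\psi(d^2)$.

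Suppose $\alpha<2$. In a large face of degree $m$, the children have total $z$-weight about $2\sqrt R\,m/\gamma$, and the path has variance $2\sqrt R/\gamma$ per step. By Donsker's theorem, the faces of degree of order $d^2$ converge to a Poisson process of standard Brownian bridges with a uniform marked time. Their durations $a$ have intensity proportional to $a^{-\alpha}da$. The position jumps by the value at the mark, and $A^{\rm l}$, $A^{\rm r}$ receive the occupation measures before and after the mark. The faces of degree below $\epsilon d^2$ contribute a mean mass and a variance $O(\epsilon^{2-\alpha})$ per unit time, and their ranges are uniformly small by the bridge estimate. Up to a linear time change, the limit thus depends only on $\alpha$.

Suppose $\alpha=2$. Then $\PP(\fm>\epsilon d^2)=o(\psi(d^2))$, so no face is macroscopic. The position converges to a Brownian motion. By the weak law of large numbers, $A^{\rm l}$ and $A^{\rm r}$ converge to multiples of its occupation measure.

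Stop the spine when it leaves $(1,A]$, where $A\leq\infty$. In the limit, the boundary is crossed as soon as it is touched. The measures $A^{\rm l}$, $A^{\rm r}$ do not charge $1$, and the bottoms of their supports differ from $0$. We deduce the following. Let $\epsilon_j\in[0,1]$ equal $1$ for $j\leq0$. Suppose that $d^2\epsilon_j/z_j$ is locally bounded on $(0,\infty)$ and converges to a function $w$, locally uniformly away from $1$. Then, jointly with the path and with the analogous product on the right,
\begin{equation}\label{FK}
\prod_{\text{left siblings}}(1-\epsilon_j)\ \longrightarrow\ e^{-A^{\rm l}(w)}\quad\text{in law},\qquad w=\infty\text{ on }(-\infty,0].
\end{equation}

Let $j_*$ be the first index at most $D$ on the free spine. We claim that $\EE[\ell_{j_*}/z_{j_*}]$ tends to a constant $c$, and that $\ell_j$ may be replaced by $cz_j$ in these limits, both at $j_*$ and for the siblings of index at most $D$. In the bipartite case this is trivial, with $c=1$. For $\alpha<2$ it is the law of large numbers along macroscopic faces, with $c=\gamma/(2\sqrt R)$.

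For $\alpha=2$ these siblings have negligible mass. By the Markov property at position $1+\epsilon$, it suffices that the parity of $j_*$ converge in law as the starting point recedes. If the ladder heights have finite mean, this is the renewal theorem. If not, moving the level by one has no effect in the limit, since the renewal probabilities tend to $0$. Moving the starting point by one has none either, by coupling. Doing both flips the parity, which is therefore asymptotically uniform.

\medskip
\emph{Step 2: finite trees.} Mark each exit of index $j$ independently with probability $\delta_j=(z_jf(j/2d)+\tau\ell_j)/d^2$. Here $f\geq0$ is continuous on $[0,1]$, and $f$ and $\tau\geq0$ are small. For $n>D$, let $\delta_n$ be the probability that a finite tree with positive indices and root index $n$ has a marked exit. Put $\bar\delta_n=1-X_n/X_n^\infty$.

Decompose according to the leftmost marked exit, and according to the rightmost exit whose subtree violates positivity. With expectations taken over the free spine from $n$, this gives
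\begin{align}
\frac{\delta_n(1-\bar\delta_n)}{z_n}&=\EE\Big[\frac{\delta_{j_*}(1-\bar\delta_{j_*})}{z_{j_*}}\prod_{\rm left}(1-\delta_j)(1-\bar\delta_j)\prod_{\rm right}(1-\bar\delta_j)\Big],\label{fix}\\
\frac{\bar\delta_n}{z_n}&=\EE\Big[\frac{\bar\delta_{j_*}}{z_{j_*}}\prod_{\rm right}(1-\bar\delta_j)\Big].\label{fix0}
\end{align}
For small $f$ and $\tau$, Lemma~\ref{Ltwo} gives $\delta_j\leq\bar\delta_j/4$ for $j\leq D$. Moreover $\big(\sum_{\rm left}\bar\delta_j\big)\prod_{\rm left}(1-\bar\delta_j)\leq1$. By \eqref{fix0}, equation \eqref{fix} is thus a fixed point equation for a contraction of ratio at most $1/2$ in the norm $\sup_{n>D}|\delta_n|/\bar\delta_n$, for all large $d$.

Start the iteration from $0$. Each iterate, multiplied by $d^2/z_n$, converges by \eqref{FK} and Lemma~\ref{Ltwo}. Hence $d^2\delta_n/z_n$ is bounded and converges locally uniformly on $(1,\infty)$. Its limit $w$ is obtained by iterating
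\begin{equation}\label{w}
w(x)=\EE_x\Big[w(x_*)\,e^{-A^{\rm l}(w+W_0)-A^{\rm r}(W_0)}\Big]\quad(x>1),\qquad w=f+c\tau\ \text{ on }(0,1].
\end{equation}

\medskip
\emph{Step 3: the infinite tree.} Let $n/2d\to x>1$. Under $Q_n/H_n$, stop the spine at the first index $n'$ whose position is outside $(1,A]$. Its density with respect to the free spine is
\begin{equation}\label{dens}
\frac{H_{n'}/e_{n'}}{H_n/e_n}\prod_{\rm siblings}(1-\bar\delta_j).
\end{equation}
We show that this density is uniformly integrable. It suffices that $n'/d$ be tight under $Q_n/H_n$. While the spine stays in $(1,A]$ the density is bounded, so the mean number of steps is $O(1/\psi(d^2))$ by \eqref{time}.

A spine node of index $j$ has degree $m$ with probability $q_m\,\delta Z_j(m-1;X)/H_j$, where the variation is in the direction $\delta\mu=\Lambda$. Compute it from \eqref{paths} and \eqref{var}. We have $\Lambda(p_ap_b)\geq0$ by \eqref{dom}, and $\int x^{m-1}p_ap_b\,d\mu\geq0$ because it is a sum over paths. So the variations of the polynomials and of the norm contribute non-positive terms, and
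\[
\delta Z_j(m-1;X)\leq\|P_{j^-}\|^{-2}\Lambda(x^{m-1}P_{j^+}P_{j^-})\leq C\gamma^mH_j\int_0^\pi\frac{\min(1,(m+j^2)\theta^2)}{\theta^2}\,d\theta .
\]
The integral is $O(\sqrt m+j)$. A degree $m\geq d^2$ therefore has probability $O(\pi_m)$ at each step, and degrees above $Bd^2$ are unlikely to occur when $B$ is large. For degrees at most $Bd^2$, the density of one step is at most $C(1+\text{range}/d)^5$. By the bridge estimate, a range above $B'd$ then has probability at most $C_B\psi(d^2)/B'$ per step. This proves tightness.

If the spine leaves above $A$, its subtree contains no exit with probability at least $H_{n'-D-1}/H_{n'}=1-O(1/A)$. Up to this error, the expectation of $\prod_{\rm exits}(1-\delta_j)$ is obtained by inserting $\prod_{\rm siblings}(1-\delta_j)$ in \eqref{dens}. We may also insert a bounded continuous function of the regime and of $x_*$. By \eqref{FK} and Step 2 the result converges. The limit is continuous at $(f,\tau)=0$ and depends only on $f+c\tau$.

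Letting $A\to\infty$, we conclude that the image of $Q_n/(e_nh_d)$ under $(\text{regime},\cZ,x_*)$ converges to a measure $\cQ_x$ of mass $x^{2\alpha}$, and that
\begin{equation}\label{LZ}
\cL(d)/d^2-c\,\cZ(1)\to0\quad\text{in probability,}
\end{equation}
where $\cZ(1)$ is the total mass of $\cZ$. For $\alpha<2$, the measure $\cQ_x$ depends only on $\alpha$ and $x$.

\medskip
\emph{Step 4: moving the origin.} Put $\Gamma=\cZ(-W_0')+2\alpha\,\mathbf 1_{\rin}/x_*$. We prove that
\begin{equation}\label{mass}
\cQ_x(\Gamma)\geq2\alpha x^{2\alpha-1}\qquad\text{for all }x>1.
\end{equation}
Let $x_{\min}$ be the lowest position of an exit, or $1$ if there is none. Pass to a subsequence along which it converges jointly with the other variables. Its limit is positive, since $H_{n-2\lfloor\epsilon d\rfloor}/H_n$ is close to $1$ for small $\epsilon$. We claim that, almost surely in the limit,
\begin{equation}\label{low}
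x_{\min}=1\quad\text{or}\quad\int(y-x_{\min})^{-2}\,\cZ(dy)=\infty,
\end{equation}
and that $x_{\min}=1$ when $\alpha=2$.

A free tree moves farther than $A'd$ from its root with probability $O((A'd)^{-2})$. This follows from Lemma~\ref{Ltwo} and the symmetry $j\mapsto2-j$, which reflects and reverses paths. By \eqref{time}, it has on average $O(1/\psi(d^2))$ nodes whose lines of descent stay within that distance. Each node is a face of degree $m$ with probability $O(\pi_m/m)$. By the bridge estimate, $d^2$ times the intensity of those faces whose range exceeds $\epsilon d$ tends to $0$ when $\alpha=2$. When $\alpha<2$ it is bounded in the limit by a finite mixture of laws of Brownian bridges.

Now the stopped spine of Step 3 has $O(d^2)$ siblings in probability, and each carries a free tree conditioned on an event of probability bounded below. The faces of the spine itself are described by Step 1 and \eqref{dens}. So for $\alpha=2$ no parent of an exit is macroscopic. For $\alpha<2$ and $x_{\min}<1$, the lowest exit is at the minimum of a macroscopic face, which has the almost sure properties of a Brownian bridge $b$. Near its minimum $b$ behaves as a three-dimensional Bessel process, so $\int(b_s-\min b)^{-2}ds=\infty$. This proves the claim.

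Let $0<s<1$. Given the outer tree, the probability that all indices exceed $2\lfloor sd\rfloor$ converges, for $s\neq x_{\min}$, to
\[
G(s)=\mathbf 1_{s<x_{\min}}\,e^{-\cZ(W_0(\cdot-s)-W_0)}\,(1-s/x_*)^{2\alpha\mathbf 1_{\rin}} .
\]
The restriction of $Q_n$ to this event is the shift of $Q_{n-2\lfloor sd\rfloor}$. With $x'=(x-s)/(1-s)$, translation and scaling therefore give, for almost every $s$,
\begin{equation}\label{shift}
\begin{gathered}
\cQ_x(G(s))=(x-s)^{2\alpha},\qquad \cQ_x(G(s);\rin)=(x-s)^{2\alpha}I(1/x'),\\
\cQ_x(-G'(s))=(1-s)^{2\alpha-1}\cQ_{x'}(\Gamma).
\end{gathered}
\end{equation}
By \eqref{low}, the monotone function $G$ has no jump in $[0,1)$, so it is absolutely continuous there. By Fubini's theorem, $\cQ_{x'}(\Gamma)=2\alpha x'^{\,2\alpha-1}$ for almost every $x'>1$.

To reach every $x$, let $\Gamma_J\uparrow\Gamma$ be bounded continuous truncations, and set $f_n=Q_n(\Gamma_J)/h_d$. Subtrees whose indices all exceed $D+1$ create no exit. Hence $f$ satisfies the inequality of Lemma~\ref{Lmean} on compact intervals of $(1,\infty)$, with $y_n=X_{n-D-1}$. Let $J\to\infty$ with $d$, so slowly that $f_n/e_n\to\cQ_x(\Gamma)$ along our sequence $n$. By Fatou's lemma, the hypothesis on averages holds with $g(x)=2\alpha x^{2\alpha-1}$. This proves \eqref{mass}.

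\medskip
\emph{Step 5: the exact distance.} Take $n=2k$ and $x=1/u$. Colour each vertex of the hull independently with probability $1-t$, where $t=e^{-\sigma/b_d}$. Given the outer tree, the trees hanging from the exits are independent. Consider the event that exactly one of them reaches an index at most $2$. By Lemma~\ref{Ltwo} and \eqref{DH}, $d$ times its conditional probability is asymptotically at least
\[
\begin{array}{ll}
\Gamma_\sigma:=\cZ(-W_\sigma')\,e^{-\cZ(W_\sigma-W_0)}&\text{in the out-regime, with no coloured vertex,}\\
\Gamma-\Gamma_\sigma&\text{in the out-regime, with some coloured vertex,}\\
\Gamma&\text{in the in-regime.}
\end{array}
\]
In the second line we added two contributions. The tree which reaches index $\leq2$ may contain a coloured vertex, which gives $\cZ(W_\sigma'-W_0')$. Otherwise another tree contains one, which gives $\cZ(-W_\sigma')-\Gamma_\sigma$.

Integrate these bounds against $e^{-\tau\cL(d)/d^2}$ and against $1-e^{-\tau\cL(d)/d^2}$, using \eqref{LZ} and Fatou's lemma. By \eqref{mass}, the resulting lower bounds add up to at least $2\alpha x^{2\alpha-1}$. By Lemma~\ref{LH}, this is the limit of the total mass $d(H_{2k}-H_{2k-2})/(e_{2k}h_d)$. All the bounds are therefore sharp:
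\begin{equation}\label{general}
\begin{split}
\EE_k\big[e^{-\tau\cL(d)/d^2-\sigma\cV(d)/b_d};\rout\big]&\to\frac{u^{2\alpha-1}}{2\alpha}\,\cQ_{1/u}\big(\Gamma_\sigma\,e^{-c\tau\cZ(1)};\rout\big),\\
\EE_k\big[e^{-\tau\cL(d)/d^2};\rin\big]&\to\frac{u^{2\alpha-1}}{2\alpha}\,\cQ_{1/u}\big(\Gamma\,e^{-c\tau\cZ(1)};\rin\big).
\end{split}
\end{equation}
The argument applies equally to any sequence $\sigma_d\to0$, with $\eta=0$. So $\cV(d)/b_d$ is tight in the out-regime. This proves the convergence in Theorem~\ref{T3}, and its universality for $\alpha<2$.

\subsection{The case $\alpha=2$}

Here $x_{\min}=1$. So $x_*=1$, and $\cZ$ is a mass $\zeta$ at the point $1$. Put $\lambda=(1-s)^{-2}$ and $x=1+\rho$ in \eqref{shift}. For $\lambda\geq1$ we get
\begin{align*}
\cQ_x(e^{-(\lambda-1)\zeta};\rout)&=a(\lambda):=\lambda^{-2}\big((1+\rho\sqrt\lambda)^4-(1+\rho\sqrt\lambda)^{-3}\big),\\
\cQ_x(e^{-(\lambda-1)\zeta};\rin)&=b(\lambda):=(1+\rho\sqrt\lambda)^{-3}.
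\end{align*}
The two limits in \eqref{general} are therefore
\[
\tfrac14u^3\,W_\sigma'(1)\,a'\big(c\tau+W_\sigma(1)\big)\qquad\text{and}\qquad\tfrac14u^3\,(4b-2b')(1+c\tau).
\]
By Lemma~\ref{Lpot}, $W_\sigma(x)=\beta^2(\coth^2(\beta x)-\frac23)$ with $\beta=\sigma^{1/4}$. Substitution gives \eqref{out2} and \eqref{in2}, and completes the proof of Theorem~\ref{T3}. \qed

\section{Conclusion}\label{sec:conclusion}

The hull laws of \cite{G3} hold throughout the Gaussian domain of attraction, and each $\alpha\in(1,2)$ has its own universal laws. For $\alpha<2$ the probability of each regime is explicit. The laws of the perimeter and volume are determined by \eqref{w}, \eqref{dens} and \eqref{general}, but we have not found closed forms for them. The difficulty is that the boundary of the hull then runs along large faces and visits a macroscopic range of distances. We have not treated the boundary case $\alpha=1$. Nor do our results include Eulerian triangulations, which are not defined by weights on face degrees alone.

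\appendix
\section{Proof of Lemma~\ref{Lpot}}\label{app}

We use Christoffel functions, a standard tool for the local asymptotics of orthogonal polynomials. Related results for a fixed regularly varying measure are in \cite{ELW}.

\emph{The measure near its edge.} Since $B_b(0)\sim C\gamma^bb^{-1/2}$ (along even $b$ in the bipartite case), $Y/\fm$ has a positive limit in law given $\fm\to\infty$. So $(H_\alpha)$ gives $1-\EE e^{-Y/x}\sim C\psi(x)$. By \eqref{mu}, $F_n/\gamma^n$ is then regularly varying with index $-\alpha-\frac12$ along even $n$. By \eqref{pointed}, $F_n\sim Cn^{-1/2}\int_0^1\gamma(s)^nds$. Karamata's Tauberian theorem shows that $\omega$ is regularly varying with index $\alpha$.

By \eqref{pointed} again, $t\mu_t$ is the integral over $s\leq t$ of the arcsine laws on $[\gamma_-(s),\gamma_+(s)]$. Let $\nu_d$ be the image of $\mu_t$ under $\vartheta=d\cdot\theta$, multiplied by $\pi d/\omega(d^{-2})$. Then
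\begin{equation}\label{nud}
\nu_d([0,\vartheta])\to\int_0^{\vartheta^2}(\vartheta^2-y)^{1/2}\,\alpha(\eta+y)^{\alpha-1}\,dy,
\end{equation}
and $\nu_d([0,\vartheta])\leq C(1+\vartheta)^6$ by Potter's bounds. The limit has density
\[
\varpi(\vartheta)=\alpha\vartheta^2\int_0^1(1-y)^{-1/2}(\eta+\vartheta^2y)^{\alpha-1}dy,
\]
which satisfies $\varpi(a\vartheta)\leq a^4\varpi(\vartheta)$ for $a\geq1$. When $\EE Y<\infty$, comparing \eqref{nud} at $t=1$ with \eqref{mu} gives $\omega(\epsilon)\sim\frac34R^{3/2}\EE[Y]\,\epsilon^2/\gamma$, which is \eqref{fval}.

\emph{The Christoffel function.} Let $\lambda_d(x)$ be the minimum of $\int f(\vartheta/d)^2d\nu_d$ over even trigonometric polynomials $f$ of degree at most $dx$ with $f(0)=1$. It is proportional to $1/\sum_{i\leq dx}p_i(\gamma)^2$. We show that it converges to
\[
\lambda(x)=\inf\int_0^\infty f^2\varpi\,d\vartheta\ \in(0,\infty),
\]
where $f$ ranges over even entire functions of exponential type at most $x$, real and bounded on $\mathbb R$, with $f(0)=1$.

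The discrete minimizer is proportional to $\sum_{i\leq dx}p_i(\gamma)p_i$, so it is bounded by $1$ by \eqref{dom}. By Bernstein's inequality, its rescalings have admissible subsequential limits. Fatou's lemma shows that $\liminf\lambda_d(x)$ is positive and at least $\lambda(x)$.

Conversely, let $f$ be admissible. Let $\chi$ be an even Schwartz function of type at most $1$, with $|\chi|\leq\chi(0)=1$. The function $f_\epsilon(\vartheta)=f((1-2\epsilon)\vartheta)\chi(\epsilon x\vartheta)$ is Schwartz, has type less than $x$, and satisfies $\int f_\epsilon^2\varpi\leq(1-2\epsilon)^{-5}\int f^2\varpi$. By Poisson summation, $\sum_{j\in\mathbb Z}f_\epsilon(d(\theta+2\pi j))$ is a trigonometric polynomial of degree at most $dx$. Using it as a test function gives $\limsup\lambda_d(x)\leq\lambda(x)$.

\emph{The coefficients.} The sequence $p_i(\gamma)$ is increasing. The convergence of $\lambda_d$ therefore shows that $p_i(\gamma)/p_j(\gamma)$ is bounded for $j\leq i$ both of order $d$. The same holds for the smaller ratio $U_i/U_j$. Summing \eqref{U} twice gives $i^2v_i\,U_{\lfloor i/2\rfloor}\leq CU_i$. Hence $v_i=O(d^{-2})$ and $\varrho_i/\varrho_j\to1$ in this range.

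By convexity and Helly's theorem, along a subsequence we have $U_{\lfloor dx\rfloor}/U_d\to U(x)>0$, and $d^2v_{\lfloor dx\rfloor}\to V(x)$ at continuity points. These limits satisfy $U''=VU$, and $U^2$ is proportional to $(1/\lambda)'$. So they are determined by $\alpha$ and $\eta$.

For $\eta=0$, scaling gives $\lambda(x)=Cx^{-2\alpha-1}$. Thus $U(x)=x^\alpha$ and $V_0(x)=\alpha(\alpha-1)/x^2$. For $\alpha=2$ we may compute $V_\eta$ on quadrangulations, for which \cite{BDG03}
\[
R_i=R\,\frac{(1-y^i)(1-y^{i+3})}{(1-y^{i+1})(1-y^{i+2})},\qquad y+\frac1y+4=\frac1{q_4R}.
\]
Here $6q_4R(t)=1-(\eta+o(1))/d^2$, so $y=e^{-(2\beta+o(1))/d}$ with $\beta^2=3\eta/2$. This gives $V_\eta(x)=2\beta^2/\sinh^2(\beta x)$. \qed

\end{document}
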